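\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\bigoh}{\mathcal{O}}
\newcommand{\problembox}[3]{\begin{center}\fbox{\begin{minipage}{0.93\textwidth}
\textsc{#1}\\ \emph{Instance}: #2\\ \emph{Parameter}: $k$.\\ \emph{Task}: #3
\end{minipage}}\end{center}}

\title{One Algorithm for Three Applications of Tree-Cut Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ganian, Kim and Szeider proved that \textsc{Capacitated Vertex Cover}, \textsc{Capacitated Dominating Set} and \textsc{Imbalance} are fixed-parameter tractable with respect to tree-cut width. We give a short, self-contained proof that handles the three problems at once. It uses neither nice tree-cut decompositions nor an integer programming subroutine. Given a decomposition of width $k$ of an $n$-vertex graph, the algorithm takes time $2^{\bigoh(k^2)}n^2$ for the capacitated problems and $k^{\bigoh(k^2)}n^2$ for \textsc{Imbalance}. This matches one of the original bounds and improves the other two. For the capacitated problems, the exponent $k^2$ is optimal under the Exponential Time Hypothesis.
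\end{abstract}

\section{Introduction}

Tree-cut width arose in Wollan's study of graphs that exclude a fixed immersion~\cite{Wollan}. Bounding it is more restrictive than bounding treewidth, but still allows vertices of arbitrarily large degree. Ganian, Kim and Szeider~\cite{GKS} were the first to exploit the parameter algorithmically. Their main result is that it makes \textsc{Capacitated Vertex Cover} (CVC), \textsc{Capacitated Dominating Set} (CDS) and \textsc{Imbalance} (IMB) fixed-parameter tractable (FPT). All three problems are W[1]-hard with respect to treewidth~\cite{Dom,Jacobsen}.

The proof in~\cite{GKS} is, to our knowledge, the only one so far. It first rebuilds the decomposition into a \emph{nice} one and analyzes its torsos. Then, separately for each problem, it shows that the relevant entries of a data table lie within $\bigoh(k)$ of each other, uses this to sort the children of a node into types, and solves an integer linear program over the types by Lenstra's algorithm.

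Here we prove the result by a single elementary argument, with the running times in Table~\ref{tab}. As in~\cite{GKS}, a decomposition is part of the input. If none is supplied, one of at most twice the optimal width can be found in FPT time~\cite{Kim}. The hardness results of~\cite{GKS}, which concern other problems and already have short proofs, are not revisited.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
\emph{Problem} & \emph{Ganian et al.~\cite{GKS}} & \emph{Theorem~\ref{thm:main}}\\
\midrule
\textsc{Capacitated Vertex Cover} & $k^{\bigoh(k^2)}n^2$ & $2^{\bigoh(k^2)}n^2$\\
\textsc{Capacitated Dominating Set} & $2^{\bigoh(k^2)}n^2$ & $2^{\bigoh(k^2)}n^2$\\
\textsc{Imbalance} & $k^{\bigoh(k^4)}n^2$ & $k^{\bigoh(k^2)}n^2$\\
\bottomrule
\end{tabular}
\caption{Running times, given a tree-cut decomposition of width $k$.}
\label{tab}
\end{table}

We keep the outer scheme of~\cite{GKS}: tables are computed from the leaves upward, and at each node we branch on the few complicated pieces and optimize over the many pieces attached to the bag by at most two edges. There are two changes. First, the suppressions that define the width already say how the children of a node should be grouped, so the tree need not be rebuilt (Section~\ref{sec:splits}). This is a local substitute for the rerouting of~\cite{GKS}. Second, in each problem the cost of a vertex is a convex function of a count of its incident edges. As a consequence, when the loosely attached pieces are inserted one by one, optimality can be restored each time by revising only $\bigoh(k^2)$ earlier choices (Section~\ref{sec:alg}). This holds whatever numbers the tables contain, so the bounds on table entries and the types become unnecessary.

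The second step adapts known ideas from integer programming. The subproblem it solves is a combinatorial $n$-fold program~\cite{KKM} with a convex cost on the linking rows, as in~\cite{JOS}. Lampis and Vasilakis~\cite{LV} apply $n$-fold programming to CVC parameterized by vertex integrity. Sign-compatible exchanges are a standard tool for separable convex objectives~\cite{MSW}. Keeping partial sums small and then applying the pigeonhole principle follows Eisenbrand and Weismantel~\cite{EW}, and dynamic programming over partial sums follows Hemmecke, Onn and Romanchuk~\cite{HOR}. It is also known that exchanges are short when all vectors have $\ell_1$-norm at most two (see~\cite{LL}). We need only this easy case, and we prove it directly. The proof of Theorem~\ref{thm:main} invokes no outside result.

\section{Preliminaries}

\subsection{Basic Notation}

Throughout, $G=(V,E)$ is a simple graph with $n$ vertices. For $S\subseteq V$, let $\delta(S)$ be the set of edges with exactly one end in $S$. Let $\partial S$ be the \emph{graph} formed by these edges and their ends, and let $G_S=G[S]\cup\partial S$.

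We write $\|\cdot\|$ for the $\ell_1$-norm and $a^+$ for $\max(a,0)$. A vector $s$ is \emph{between $0$ and $b$} if $\min(0,b(j))\le s(j)\le\max(0,b(j))$ in every coordinate $j$. A function $\Phi$ is \emph{separable convex} if $\Phi(u)=\sum_j\varphi_j(u(j))$ with each $\varphi_j:\mathbb R\to\mathbb R$ convex. For such $\Phi$, any $p$, and any $s$ between $0$ and $b$,
\begin{equation}\label{eq:convex}
\Phi(p+s)+\Phi(p+b-s)\le\Phi(p)+\Phi(p+b).
\end{equation}
Indeed, in each coordinate write $s(j)=\theta\, b(j)$ with $0\le\theta\le1$, and add the convexity inequalities for $\theta$ and $1-\theta$.

\subsection{Tree-Cut Width}

A \emph{tree-cut decomposition} of $G$ is a tree $T$ with pairwise disjoint, possibly empty \emph{bags} $X_t$, $t\in V(T)$, whose union is $V$. Root $T$ arbitrarily, and let $Y_t$ be the union of the bags in the subtree rooted at $t$.

The \emph{torso} at $t$ is the multigraph obtained from $G$ by shrinking, for each component of $T-t$, the union of its bags to a single vertex. Shrinking discards the edges inside the set and keeps parallel edges. To \emph{suppress} a vertex $z$ of degree at most two (loops count twice), delete it and, if it had two non-loop edges $zu$ and $zw$, add an edge $uw$. This increases no degree. Suppressing vertices outside $X_t$ for as long as possible turns the torso into its \emph{3-center}. The decomposition has \emph{width} at most $k$ if, for every $t$, we have $|\delta(Y_t)|\le k$ and the 3-center at $t$ has at most $k$ vertices. In particular, $|X_t|\le k$. The \emph{tree-cut width} of $G$ is the least width of a decomposition.

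Fix a decomposition of width at most $k$, where $k\ge2$. While reading it, we repeatedly delete empty nodes of degree one and suppress empty nodes of degree two. This creates no new cut and changes the remaining torsos only by removing isolated vertices. Afterwards all empty nodes have degree at least three, so $|V(T)|\le2n$. Every edge of $G$ lies inside a bag or in some $\delta(Y_t)$, and hence $|E|=\bigoh(kn)$.

\section{Simple Splits}\label{sec:splits}

Our algorithm assembles $V$ using only one kind of operation.

\begin{definition}
Let $S\subseteq V$ be the disjoint union of a set $X$ and \emph{parts} $P_1,\dots,P_r$, where $r\ge0$. A part $P$ is \emph{light} if $|\delta(P)|\le2$ and every edge of $\delta(P)$ has an end in $X$, and \emph{heavy} otherwise. We call $(X;P_1,\dots,P_r)$ a \emph{simple split} of $S$ if $|X|\le k$, at most $2k$ parts are heavy, and each of $\delta(S),\delta(P_1),\dots,\delta(P_r)$ has at most $2k$ edges.
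\end{definition}

\begin{lemma}\label{lem:split}
Let $t$ be a node, and take as initial parts the sets $Y_{t'}$ for the children $t'$ of $t$. In time $k^{\bigoh(1)}n$ one can find a sequence of merges, each replacing two parts by their union, such that every part $P$ that occurs has $|\delta(P)|\le2k$, and $X_t$ and the final parts form a simple split of $Y_t$.
\end{lemma}

\begin{proof}
We follow a sequence of suppressions from the torso at $t$ to its 3-center, writing $H$ for the current multigraph. Each vertex $z$ of $H$ that stems from a child holds an \emph{active} part $P_z$, initially the set that was shrunk to $z$. All other parts are \emph{retired}. Let $Q$ be the loopless multigraph obtained from $G[Y_t]$ by deleting the retired parts and shrinking each active part $P_z$ to $z$. We maintain two invariants, both true at the start:
\begin{enumerate}
\item[(a)] $Q$ is a subgraph of $H$;
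\item[(b)] each retired part has at most two edges to the rest of $Y_t$, and they end in $X_t$.
\end{enumerate}
Suppose that $z$ is suppressed. If $z$ represents $V\setminus Y_t$, then it is not in $Q$ and we do nothing. Otherwise $z$ has degree at most two in $Q$, by (a). If all its neighbors in $Q$ lie in $X_t$, we retire $P_z$. By (b), $P_z$ has no edge to an earlier retired part, so both invariants persist. If instead $z$ has a neighbor $u\notin X_t$ in $Q$, we merge $P_z$ into $P_u$. This deletes $z$ from $Q$, and it adds an edge $uw$ only if $z$ had a second edge $zw$ with $w\ne u$. In that case the suppression adds $uw$ to $H$ as well, so the invariants again persist.

A vertex that stems from a child starts with degree at most $k$ in $H$, and its degree never grows. By (a) and (b), an active part therefore has at most $k$ edges to the rest of $Y_t$. It has at most $|\delta(Y_t)|\le k$ edges to $V\setminus Y_t$. Every part was once active, so $|\delta(P)|\le2k$ always holds.

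At the end $H$ is the 3-center, so at most $k$ parts are active. By (b), a retired part is light unless it contains an end of an edge of $\delta(Y_t)$, and at most $k$ parts do. Thus at most $2k$ parts are heavy.

The torso can be built in time $\bigoh(kn)$. If we represent each part $P$ by $\delta(P)$ and keep a queue of the suppressible vertices, each of the $\bigoh(n)$ steps takes time $k^{\bigoh(1)}$.
\end{proof}

\section{FPT Algorithms}\label{sec:alg}

We first put the three problems into a common form. The data table and the inductive step are then the same for all of them.

\subsection{The Three Problems}

In CVC and CDS every vertex $v$ has a capacity $c(v)\in\mathbb N_0$, which we may assume is at most $n$. Each problem asks whether the following minimum is at most a given integer.
\begin{itemize}
\item CVC: the least size of a set $D\subseteq V$ such that every edge can be assigned to an end in $D$, with at most $c(v)$ edges assigned to each $v\in D$.
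\item CDS: the least size of a set $D\subseteq V$ such that every vertex outside $D$ can be assigned to a neighbor in $D$, with at most $c(v)$ vertices assigned to each $v\in D$.
\item IMB: the minimum, over all linear orders of $V$, of the sum over $v\in V$ of the absolute difference between the numbers of earlier and later neighbors of $v$.
\end{itemize}

We define the \emph{states} of a subgraph $H$ of $G$, and say when an edge \emph{loads} one of its ends.
\begin{itemize}
\item CVC: a state is a set $D\subseteq V(H)$ and an orientation of $H$. An edge loads its head.
\item CDS: a state is a set $D\subseteq V(H)$ and a set of \emph{used} edges of $H$, each with exactly one end in $D$. A used edge loads both ends, and an unused edge loads neither.
\item IMB: a state is a linear order of $V(H)$. An edge loads its later end.
\end{itemize}
Let $M=n+1$. A vertex $v$ that is loaded by $\ell$ edges has the following \emph{cost} $\varphi_v(\ell)$.
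\begin{center}
\begin{tabular}{lcc}
\toprule
 & $v\in D$ & $v\notin D$\\
\midrule
CVC & $1+M(\ell-c(v))^+$ & $M\ell$\\
CDS & $1+M(\ell-c(v))^+$ & $M|\ell-1|$\\
\midrule
IMB & \multicolumn{2}{c}{$|2\ell-\deg_G(v)|$}\\
\bottomrule
\end{tabular}
\end{center}
For IMB, the total cost of a state of $G$ is the sum to be minimized. For CVC and CDS, a state of $G$ costs $|D|$ if it describes a valid assignment, and more than $n$ otherwise. So in each case it suffices to find the minimum total cost of a state of $G$.

Put $\lambda=2$ for CVC and CDS, and $\lambda=k$ for IMB. States restrict to subgraphs in the obvious way. We use only the following facts about them.
\begin{description}
\item[Size.] A graph with $\bigoh(k^2)$ vertices and edges has $\lambda^{\bigoh(k^2)}$ states, and they can be listed within that time. A graph of constant size has $\bigoh(1)$ states.
\item[Locality.] Whether an edge loads $v$ depends only on the restriction of the state to that edge and its ends. The function $\varphi_v$ depends only on the restriction to $v$, and it is convex.
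\item[Gluing.] Every state extends to any larger subgraph. States of $H$ and $H'$ that agree on $H\cap H'$ have a common extension to $H\cup H'$.
\end{description}
Only the gluing of two linear orders needs a comment. The $q$ common vertices cut each order into $q+1$ possibly empty intervals, and we concatenate corresponding intervals.

\subsection{Data Table, Initialization and Termination}

The graph $G_S$ contains all edges incident with $S$, so a state of $G_S$ determines the cost of every vertex in $S$.

\begin{definition}
The \emph{table} $\cD_S$ of a set $S\subseteq V$ maps each state $\sigma$ of $\partial S$ to the minimum total cost of the vertices in $S$, taken over all states of $G_S$ that extend $\sigma$.
\end{definition}

All entries are finite. Since $\partial V$ is the empty graph, $\cD_V$ has a single entry, which is the value we seek. The leaves of $T$ are covered by the case $r=0$ of the inductive step.

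\subsection{Inductive Step}

\problembox{Join}{A simple split $(X;P_1,\dots,P_r)$ of a set $S\subseteq V$, and the tables of its parts.}{Compute $\cD_S$.}

After branching, only the light parts remain to be decided. This leaves a problem in which the graph no longer appears.

\problembox{Reduced Join}{A separable convex function $\Phi$ on $\mathbb R^k$, evaluable in time $\bigoh(k)$, and $m$ non-empty lists of $\bigoh(1)$ \emph{options} each. An option $o$ has a price $w(o)\in\mathbb Z$ and a vector $a(o)\in\mathbb Z^k$ with $\|a(o)\|\le2$. Options $o,o'$ in the same list satisfy $\|a(o)-a(o')\|\le2$.}{Minimize $F(x)=\sum_h w(x_h)+\Phi\bigl(\sum_h a(x_h)\bigr)$ over all \emph{selections} $x$, where $x$ consists of one option $x_h$ from each list $h$.}

\begin{lemma}\label{lem:reduce}
\textsc{Join} reduces in time $\lambda^{\bigoh(k^2)}(r+1)$ to $\lambda^{\bigoh(k^2)}$ instances of \textsc{Reduced Join}, each with at most $r$ lists.
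\end{lemma}

\begin{proof}
Let
\[
K=G[X]\ \cup\ \partial S\ \cup\bigcup_{P\text{ heavy}}\partial P .
\]
This graph has $\bigoh(k^2)$ vertices and edges, and $G_S=K\cup\bigcup_P G_P$, where $P$ ranges over all parts. For each state $\kappa$ of $K$, we compute the least cost of $S$ over the states of $G_S$ that extend $\kappa$. Then $\cD_S(\sigma)$ is the minimum of these values over all $\kappa$ that extend $\sigma$.

For a part $P$, let $R_P$ be the union of $K$ and all $G_{P'}$ with $P'\ne P$. We claim that
\begin{equation}\label{eq:sep}
G_P\cap R_P=\partial P\cap K .
\end{equation}
The inclusion $\supseteq$ is clear. For the converse, $R_P$ contains no edge inside $P$, and it contains a vertex of $P$ only if it contains an edge of $\delta(P)$ at that vertex. So the left side lies in $\partial P$. If $P$ is heavy, then $\partial P\subseteq K$. If $P$ is light, then $R_P$ contains no edge of $\delta(P)$, so the left side consists only of vertices of $X$, which lie in $K$. This proves~\eqref{eq:sep}.

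Fix $\kappa$. An extension of $\kappa$ to $G_S$ restricts, for every part $P$, to a state $\omega_P$ of $G_P$ that agrees with $\kappa$ on $\partial P\cap K$. Conversely, by~\eqref{eq:sep}, any such states $\omega_P$ can be glued to $\kappa$ one after another. Hence they may be chosen independently. By locality, $\omega_P$ affects costs outside $P$ only through its restriction $\sigma_P$ to $\partial P$. Given $\sigma_P$, the least cost of $P$ itself is $\cD_P(\sigma_P)$.

For a heavy part, $\kappa$ dictates $\sigma_P$, so the part contributes a known constant. For a light part $P$ we form a list, whose options are the states $\sigma_P$ of $\partial P$ that agree with $\kappa$ on $\partial P\cap K$. The price of $\sigma_P$ is $\cD_P(\sigma_P)$. Its vector counts, for each $v\in X$, the edges of $\delta(P)$ that load $v$, and is padded with zeros to length $k$. The list is non-empty and has constant size. Each of the at most two edges of $\delta(P)$ contributes $0$ or $1$ to one fixed coordinate, so both norm conditions hold.

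Finally, every edge at a vertex $v\in X$ lies either in $K$ or in $\delta(P)$ for exactly one light part $P$, but not in both. The state $\kappa$ determines $\varphi_v$ and the number $\ell_v$ of edges of $K$ that load $v$. If the chosen vectors sum to $u$, then the cost of $X$ is
\[
\Phi(u)=\sum_{v\in X}\varphi_v\bigl(\ell_v+u(v)\bigr),
\]
which is separable convex. The value sought for $\kappa$ is thus the optimum of this instance of \textsc{Reduced Join} plus the contribution of the heavy parts.
\end{proof}

To solve \textsc{Reduced Join} we need one fact about short vectors.

\begin{lemma}\label{lem:short}
Let $b_1,\dots,b_i\in\mathbb Z^k$ have norm at most $2$ and sum $b$, and let $L=(2k+1)^2$. There is a set $I\subseteq\{1,\dots,i\}$ with $i\in I$ and $|I|\le L$ such that $\sum_{h\in I}b_h$ is between $0$ and $b$.
\end{lemma}

\begin{proof}
We build a sequence of distinct indices, starting with $i$. Let $s$ be the sum of the vectors chosen so far, and stop when $s$ is between $0$ and $b$. Until then, some coordinate $j$ has $s(j)>\max(0,b(j))$ or $s(j)<\min(0,b(j))$. The unchosen vectors sum to $b-s$, so one of them, say $b_h$, has $b_h(j)\,s(j)<0$. Append $h$. Because of the cancellation in coordinate $j$,
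\[
\|s+b_h\|\le\|s\|+\|b_h\|-2\le\|s\| .
\]
The process stops at the latest when all indices are chosen, and every partial sum has norm at most~$2$. Such a vector is a sum of two vectors from $\{0,\pm e_1,\dots,\pm e_k\}$, so the partial sums take at most $L$ values.

While two non-empty prefixes of the sequence have the same sum, delete the indices that lie in the longer prefix but not in the shorter. This keeps the first index and the total, and creates no new partial sum. At the end at most $L$ indices remain.
\end{proof}

\begin{lemma}\label{lem:solve}
\textsc{Reduced Join} can be solved in time $k^{\bigoh(k)}(m+1)^2$.
\end{lemma}

\begin{proof}
We start from the empty selection and insert the lists one at a time, using the same formula $F$ for selections from any initial segment of the lists. Let $x$ be an optimal selection from the first $i-1$ lists. Put $p=\sum_{h<i}a(x_h)$, and read $a(x_i)$ as $0$.

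We claim that some optimal selection from the first $i$ lists differs from $x$ in at most $L$ positions, counting position $i$. Let $y$ be any optimal selection from these lists. Apply Lemma~\ref{lem:short} to the vectors $b_h=a(y_h)-a(x_h)$, with sum $b$, to obtain $I$, and let $s=\sum_{h\in I}b_h$. Exchange the options of $x$ and $y$ at the positions in $I$; at position $i$ this just moves $y_i$ from $y$ to $x$. Then $x$ becomes a selection $x'$ from the first $i$ lists, with vector sum $p+s$, and $y$ becomes a selection $y'$ from the first $i-1$ lists, with vector sum $p+b-s$. The combined price is unchanged, so~\eqref{eq:convex} gives
\[
F(x')+F(y')\le F(x)+F(y).
\]
Since $x$ is optimal, $F(y')\ge F(x)$. Hence $F(x')\le F(y)$, which proves the claim.

It follows that all prefix sums of the vectors $a(x'_h)-a(x_h)$ lie in the box $U=\{-2L,\dots,2L\}^k$, which has $k^{\bigoh(k)}$ points. We find a best selection with this property by dynamic programming. Set $W_0(0)=0$ and $W_0(u)=\infty$ for $u\ne0$. For $h=1,\dots,i$ and $u\in U$, set
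\[
W_h(u)=\min_{o\text{ in list }h}\Bigl(w(o)+W_{h-1}\bigl(u-a(o)+a(x_h)\bigr)\Bigr),
\]
where all values outside $U$ are $\infty$. Every finite value $W_i(u)+\Phi(p+u)$ is the value of a selection, and the least of them is at most $F(x')$. Backtracking therefore yields an optimal selection from the first $i$ lists. The insertion takes time $k^{\bigoh(k)}\,i$, and summing over $i\le m$ gives the bound.
\end{proof}

Since $k^{\bigoh(k)}\le2^{\bigoh(k^2)}$, Lemmas~\ref{lem:reduce} and~\ref{lem:solve} give the following.

\begin{corollary}\label{cor:join}
\textsc{Join} can be solved in time $\lambda^{\bigoh(k^2)}(r+1)^2$.
\end{corollary}

\begin{theorem}\label{thm:main}
Given an $n$-vertex graph with a tree-cut decomposition of width $k$, one can solve \textsc{Capacitated Vertex Cover} and \textsc{Capacitated Dominating Set} in time $2^{\bigoh(k^2)}n^2$, and \textsc{Imbalance} in time $k^{\bigoh(k^2)}n^2$.
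\end{theorem}

\begin{proof}
We compute the tables $\cD_{Y_t}$ from the leaves upward. At a node $t$ with $r_t$ children, apply Lemma~\ref{lem:split}. For each of the at most $r_t$ merges, say of $P$ and $P'$, the triple $(\emptyset;P,P')$ is a simple split of $P\cup P'$. So one \textsc{Join} with $r=2$ gives the table of the new part. One more \textsc{Join}, with $r\le r_t$, gives $\cD_{Y_t}$. At the root we obtain $\cD_V$, and with it the answer.

By Corollary~\ref{cor:join}, the time spent at $t$ is $k^{\bigoh(1)}n+\lambda^{\bigoh(k^2)}(r_t+1)^2$. There are at most $2n$ nodes and $\sum_t(r_t+1)\le4n$, so the total is $\lambda^{\bigoh(k^2)}n^2$. All finite values that occur are integers bounded by a polynomial in $n$ and $k$.
\end{proof}

\section{Lower Bounds}

The following observation is independent of the proof above. It shows that the quadratic exponent is necessary for the capacitated problems.

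\begin{proposition}
Unless the Exponential Time Hypothesis fails, neither CVC nor CDS can be solved in time $2^{o(k^2)}n^{\bigoh(1)}$, even when a tree-cut decomposition of width $k$ is given.
\end{proposition}

\begin{proof}
Under the hypothesis, \textsc{Vertex Cover} has no $2^{o(n)}$-time algorithm on graphs of maximum degree three~\cite{IPZ,JS}. The same follows for \textsc{Dominating Set} on graphs of maximum degree six, by the textbook reduction that deletes isolated vertices and adds, for each edge, a new vertex adjacent to both ends. These problems are the cases of CVC and CDS in which all capacities equal $n$.

Given a graph of maximum degree at most six, let $q=\lceil\sqrt n\,\rceil$. Divide the vertices into $q$ bags of size at most $q$, and place these at the leaves of a star whose center is empty. Every cut of this decomposition has at most $6q$ edges, and every torso has at most $q+1$ vertices. The width is thus $\bigoh(\sqrt n)$, so the supposed algorithm would run in time $2^{o(n)}$.
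\end{proof}

\section{Concluding Notes}

The three algorithms of Ganian, Kim and Szeider can be replaced by one, which rests only on gluing and convexity. Because the argument places no restriction on the table entries, it also solves CVC and CDS with non-negative vertex weights, using the same number of arithmetic operations. One replaces the term $1$ in the cost of $v\in D$ by the weight of $v$, and takes $M$ larger than the total weight.

For \textsc{Imbalance}, the extra factor $\log k$ in the exponent comes solely from listing the linear orders of $K$ in Lemma~\ref{lem:reduce}. We do not know whether it can be avoided.

\end{document}
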